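\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pf}{\noindent {\bf Proof. }}
\newcommand{\epf}{\hfill $\Box$\bigskip}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\cal T}}

\title{On ordered hypergraphs with no $m$ pairwise crossing edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $r$-element subsets of $[n]$ cross if their elements alternate. F\"uredi, Jiang, Kostochka, Mubayi, and
Verstra\"ete proved that the maximum size of a family of such subsets with no $m$ pairwise crossing members lies,
for large $n$, between $(1-o(1))r(m-1)\binom{n}{r-1}$ and $2(r-1)(m-1)\binom{n}{r-1}$. We show that for large
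uniformity the lower bound is asymptotically correct: the coefficient $2(r-1)$ can be replaced by
$(1+O(\log\log r/\log r))r$, uniformly in $m$. For the cliques of an arbitrary $r$-partite pattern we reduce to an
absolute constant the factor $O(r)$ between the bounds of Anastos, Jin, Kwan, and Sudakov, and we prove that their
lower bound is exact for $n\le rm+2$.
\end{abstract}

\section{Introduction and statement of the main result}

This article is about the number of edges that forces a large crossing, or another homogeneous matching, in an
ordered hypergraph. For example, a graph on $n\ge 2m$ ordered vertices with no $m$ pairwise crossing edges has at most
$\binom{n}{2}-\binom{n-2m+2}{2}$ edges, and this is best possible; see Capoyleas and Pach \cite{CP}. The same
formula is valid for $m$ pairwise nested edges, see Dujmovi\'c and Wood \cite{DW}. For $r$-uniform hypergraphs the
crossing problem has been solved only up to the factor $2-2/r$. Our main result, Theorem~\ref{main}, brings this
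factor down to $1+o(1)$ as $r$ grows. We begin with the definitions.

We write $[n]=\{1,2,\dots,n\}$ and assume that $r,m\ge 2$. An {\em $r$-graph} on $[n]$ is a set of $r$-element
subsets of $[n]$, called {\em edges}. We identify an edge with the vector $x=(x_1,\dots,x_r)$ of its elements in
increasing order. The {\em gaps} of $x$ are the $r-1$ numbers $g_l(x)=x_{l+1}-x_l$. Two edges {\em cross} if they can
be named $x,y$ so that
$$
x_1<y_1<x_2<y_2<\dots<x_r<y_r.
$$
This depends only on the cyclic order of the vertices, so our results on crossings hold for convex geometric
hypergraphs too. By $\ex_r(n,m)$ we denote the maximum size of an $r$-graph on $[n]$ with no $m$ pairwise crossing
edges.

More generally, a {\em pattern} is a vector $\sigma\in\{1,-1\}^r$ with $\sigma_1=1$. The edges $x^1,\dots,x^m$ form a
{\em $\sigma$-clique} of size $m$ if
$$
\sigma_lx^1_l<\sigma_lx^2_l<\dots<\sigma_lx^m_l\ \ (l\in[r])\quad\mbox{and}\quad
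x^s_l<x^t_{l+1}\ \ (l\in[r-1],\ s,t\in[m]).
$$
These are the cliques of the $2^{r-1}$ $r$-partite patterns in the terminology of \cite{AJKS}. The pattern
$(1,\dots,1)$ gives pairwise crossing edges and the pattern $(1,-1)$ gives pairwise nested edges. We let
$\ex_\sigma(n,m)$ be the maximum size of an $r$-graph on $[n]$ with no $\sigma$-clique of size $m$, and $\nu(\sigma)$
be the number of {\em runs} (maximal constant segments) of $\sigma$.

F\"uredi, Jiang, Kostochka, Mubayi, and Verstra\"ete \cite{FJKMV} determined $\ex_r(n,2)$ and proved that, for fixed
$r,m$ and $n\to\infty$,
\begin{equation}\label{fj}
(1-o(1))\,r(m-1)\binom{n}{r-1}\le\ex_r(n,m)\le 2(r-1)(m-1)\binom{n}{r-1}.
\end{equation}
Anastos, Jin, Kwan, and Sudakov \cite{AJKS} showed that for every pattern $\sigma$ and $n\ge rm$,
\begin{equation}\label{low}
\ex_\sigma(n,m)\ge\binom{n}{r}-\binom{n-r(m-1)}{r},
\end{equation}
with equality if $m=2$ or if $\sigma=(1,-1,1,-1,\dots)$. Their upper bound for general $\sigma$ and large $n$ is
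$O(r^2(m-1)\binom{n}{r-1})$, and they point out that a factor $O(r)$ separates it from (\ref{low}).

\bigskip\noindent
{\bf Notational convention.} Throughout we put
$$
k=m-1,\quad d=r-1,\quad N=\binom{n}{d}.
$$
A {\em $\lambda$-interval} is a set $\{i\lambda+1,\dots,(i+1)\lambda\}$ with $i\in\Z$, and a {\em $\lambda$-cube} is
a product of $\lambda$-intervals, which are its {\em sides}. Distances between vectors are in the maximum norm. A
sequence of vectors is {\em increasing} if it is strictly increasing in every coordinate.

\bigskip
We can now state the main theorem.

\begin{thm}\label{main}
There is an absolute constant $c$ such that for all $r\ge3$ and $m\ge2$,
$$
\limsup_{n\to\infty}\frac{\ex_r(n,m)}{r(m-1)\binom{n}{r-1}}\le 1+c\,\frac{\ln\ln r}{\ln r}.
$$
Thus the lower bound in (\ref{fj}) is asymptotically sharp as $r\to\infty$, uniformly in $m$.
\end{thm}

\noindent
The next two theorems concern all patterns.

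\begin{thm}\label{allpat}
For every pattern $\sigma$ and all $m\ge 2$ and $n\ge r$ we have
$$
\ex_\sigma(n,m)\le 2r(m-1)\binom{n-1}{r-1}.
$$
\end{thm}

\begin{thm}\label{exact}
Equality holds in (\ref{low}) whenever $rm\le n\le rm+\max(2,\nu(\sigma))$.
\end{thm}

\noindent
Theorem~\ref{allpat} settles the order of magnitude of $\ex_\sigma(n,m)$ in all parameters at once.

\begin{cor}\label{const}
For every pattern $\sigma$ and all $m\ge2$ and $n\ge rm$, the number $\ex_\sigma(n,m)$ is at most $2.55$ times the
right side of (\ref{low}).
\end{cor}
\pf
Let $t=r^2k/n$. The right side of (\ref{low}) is at least $(1-(1-rk/n)^r)\binom nr\ge(1-e^{-t})\binom nr$.
Theorem~\ref{allpat} gives $\ex_\sigma(n,m)\le\min(1,2t)\binom nr$. The ratio $\min(1,2t)/(1-e^{-t})$ is largest for
$t=1/2$, where it is below $2.55$.
\epf

We do not decide whether (\ref{low}) is always an equality, nor do we find the asymptotics of $\ex_r(n,m)$ for fixed
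$r,m\ge3$.

Theorem~\ref{main} is proved in Section 2. The edges with a gap at most $k$ take part in no crossing of size $m$,
and they already account for about $dkN$ edges. Planar arguments allow each of the $d$ gaps to contribute $kN$ further
edges, which leads to the coefficient $2(r-1)$. We show that only few gaps can do so at the same place, because
edges with short gaps in different positions combine into one crossing family. Section 3 contains the proof of
Theorem~\ref{allpat}. In Section 4 we prove Theorem~\ref{exact} by a linear-algebraic argument and mention some open
questions.

\section{The proof of Theorem~\ref{main}}

Let $G$ be a finite set of pairs $(a,b)\in\Z^2$ with $a\le b$. The first coordinates occurring in $G$ are its
{\em rows} and the second coordinates are its {\em columns}. An increasing sequence $(a_1,b_1),\dots,(a_j,b_j)$
{\em covers} $y\in\Z$ if $a_j\le y\le b_1$. Let $c_G(y)$ be the maximum length of an increasing sequence in $G$ that
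covers $y$. The first lemma is a local version of the bounds of Capoyleas and Pach \cite{CP} and Jonsson \cite{J}.
Its reduction step is modelled on the induction in \cite{CP} and on Viennot's shadow construction \cite{V}.

\begin{lem}\label{planar}
For every $G$ we have
$$
|G|\le\sum_{a\ \mathrm{row}}c_G(a)+\sum_{b\ \mathrm{column}}c_G(b)\le 2\sum_{y\in\Z}c_G(y).
$$
\end{lem}
\pf
The second inequality is obvious. We prove the first one by induction on $\max c_G$; the case $G=\emptyset$ is trivial.
Let $U_a$ be the set of those $b$ for which $(a',b)\in G$ for some $a'<a$. Let $G'$ consist of the pairs $(a,\beta)$
such that $a\le\beta$, $\beta\in U_a$, the set $U_a$ has a next element $\beta^+$ after $\beta$, and
$(a,\beta^+)\in G$. A pair $(a,b)\in G$ is of the form $(a,\beta^+)$ unless it is the first pair in its column or $b$
is the least element of $U_a\cap[a,\infty)$. So $|G|-|G'|$ is at most the number of rows plus the number of columns
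of $G$. Rows of $G'$ are rows of $G$, the same is true for columns, and $c_G\ge1$ at every row and column of $G$. It
therefore suffices to show that $c_{G'}(y)=j\ge1$ implies $c_G(y)\ge j+1$.

Let $(a_1,\beta_1),\dots,(a_j,\beta_j)$ be increasing in $G'$ and cover $y$; the successor $\beta_i^+$ is taken in
$U_{a_i}$. Choose $f_0=(a',\beta_1)\in G$ with $a'<a_1$, and let $f_j=(a_j,\beta_j^+)$. For $1\le i<j$ put
$f_i=(a_i,\beta_i^+)$ if $\beta_i^+\le\beta_{i+1}$. Otherwise $\beta_{i+1}\in U_{a_{i+1}}\setminus U_{a_i}$, and we
choose $f_i=(a',\beta_{i+1})\in G$ with $a_i\le a'<a_{i+1}$. In both cases
$f_i\in[a_i,a_{i+1})\times(\beta_i,\beta_{i+1}]$. Hence $f_0,\dots,f_j$ is increasing and covers $y$.
\epf

The next lemma is essentially the projection inequality for weak antichains of Engel, Mitsis, Pelekis, and Reiher
\cite{EMPR}.

\begin{lem}\label{shave}
If a finite set $B\subset\Z^r$ contains no increasing sequence of length $j+1$, then $|B|$ is at most $j$ times the
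number of axis-parallel lines meeting $B$.
\end{lem}
\pf
In one round we delete, successively for $l=1,\dots,r$, the largest remaining point from each line in the $l$-th
direction. Going through the directions backwards, we see that every survivor of a round is smaller in all
coordinates than some point that was present at the start of the round. So no point survives $j$ rounds.
\epf

For the rest of the section $H$ is an $r$-graph on $[n]$ with no $m$ pairwise crossing edges, and $n$ is large in
terms of all other parameters. We first count the edges whose gaps are all long.

\begin{lem}\label{bulk}
For every fixed $\eta>0$, at most $4kN$ edges of $H$ have all gaps at least $\eta n$.
\end{lem}
\pf
Let $B$ be the set of these edges. For $l\in[r]$ let $x^{(l)}\in\Z^d$ arise from $x$ by deleting $x_l$. A
{\em $\lambda$-segment} is a triple $(z,l,I)$, where $I$ is a $\lambda$-interval, such that some $x\in B$ has
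$x^{(l)}=z$ and $x_l\in I$. Let $s(\lambda)$ be the number of $\lambda$-segments.

Fix a large integer $A=A(r,\eta)$, and let $\lambda\in\{1,A,\dots,A^k\}$ and $\Lambda=A\lambda$. For $z\in\Z^d$,
$l\in[r]$, and a $\Lambda$-interval $I$ meeting $[n]$, let $J(z,l,I)$ be the maximum length of an increasing sequence
of edges $x\in B$ such that $x_l\in I$ and $x^{(l)}$ lies in the $\lambda$-cube containing $z$. We claim that
\begin{equation}\label{J}
J(z,l,I)\le k\ \mbox{ for all }z,l,I,\qquad\mbox{and}\qquad\sum_{z,l,I}J(z,l,I)\le 2kN.
\end{equation}
Number the $R=r\lceil n/\Lambda\rceil$ pairs $(l,I)$ lexicographically by $\rho(l,I)\in[R]$, and define
$o(l,I)\in\Z^d$ by
$$
o(l,I)_i=\begin{cases}\lambda\rho(l,I)&\mbox{if }i<l,\\ \lambda(\rho(l,I)+R)&\mbox{if }i\ge l.\end{cases}
$$
Put $D=(2R+1)\lambda\le 2rn/A+(2r+1)A^k$. We take $A$ so large that $2D<\eta n$ and $\binom{n+2D}{d}\le2N$ for large
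$n$.

Fix $z$. For every pair $(l,I)$ take a sequence realizing $J(z+o(l,I),l,I)$, and concatenate these sequences in the
order given by $\rho$. Let $x$ precede $y$ in the result, and let them belong to $(l,I)$ and $(l',I')$, so that
$l\le l'$. The vectors $u=x^{(l)}$ and $v=y^{(l')}$ are within $D$ of $z$, and so $|u_i-v_i|<\eta n$. By the
construction, $u_i<v_i$ for $i<l$ and for $i\ge l'$, and $v_i<u_i$ for $l\le i<l'$. We check that $x$ and $y$ cross.

For $p<l$ and for $p>l'$ the inequality $x_p<y_p$ is one of the inequalities $u_i<v_i$. For $p=l=l'$ it holds because
$I$ precedes $I'$ or both edges are in one increasing sequence. If $l<l'$, then $x_p\le u_p-\eta n<v_p=y_p$ for
$l\le p<l'$, and $x_{l'}=u_{l'-1}<v_{l'-1}+\eta n\le y_{l'}$. Next, $y_p=v_p<u_p+\eta n\le x_{p+1}$ for $p<l$,
$y_p=v_p<u_p=x_{p+1}$ for $l\le p<l'$, and $y_p\le v_p-\eta n<u_p=x_{p+1}$ for $l'\le p<r$. So $x$ and $y$ cross, and
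$$
\sum_{l,I}J(z+o(l,I),l,I)\le k.
$$
If the left side is nonzero, then $1-D\le z_1<\dots<z_d\le n+D$, and there are at most $2N$ such $z$. Summing over
$z\in\Z^d$ we get (\ref{J}).

Every $\Lambda$-segment has $J\ge1$, so (\ref{J}) with $\lambda=1$ gives $s(A)\le2kN$. As
$s(A)\ge s(A^2)\ge\dots\ge s(A^{k+1})\ge0$, we can choose $\lambda\in\{A,\dots,A^k\}$ with
$s(\lambda)-s(\Lambda)\le2N$. Apply Lemma~\ref{shave} to the part of $B$ in each $\lambda$-cube of $\Z^r$. It shows
that $|B|$ is at most the sum of $J(z,l,I)$ over the $\lambda$-segments $(z,l,I_0)$, where $I$ is the
$\Lambda$-interval containing $I_0$. Each $\Lambda$-segment contains at least one $\lambda$-segment, and each further
one adds at most $k$ to the sum. Hence $|B|\le2kN+k(s(\lambda)-s(\Lambda))\le4kN$.
\epf

We turn to the edges with exactly one short gap. Let $0<\eps<1/2$ and
$$
M=m+\lfloor\eps k\rfloor,\quad j=\lceil\eps k\rceil,\quad q=\lceil1/\eps\rceil+2,\quad \delta=\eps^q/8,
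$$
$$
C=\lceil2\delta^{-1}\ln(1/\eps)\rceil,\quad\Delta=\lceil rM/\delta\rceil,\quad K=5r\Delta.
$$
Note that $M\le3k$ and $M\le qj$, and that $q$ and $C$ depend only on $\eps$. For a small $\eta>0$ we put
$\mu=\lceil\eta n\rceil$ and $D=r\mu\Delta$. We assume that $\eta$ is so small that $\binom{n+4D}{d}\le2N$ for large
$n$. For large $n$ we also have $K\eta n>4D$.

For $l\in[d]$ let $F_l$ be the set of $x\in H$ with $M\le g_l(x)<\eta n$ and $g_i(x)\ge K\eta n$ for all $i\ne l$.
The {\em short pair} of $x\in F_l$ is $(x_l,x_{l+1})$. Its {\em rest} is the vector $u=(u_i)_{i\in[d]\setminus\{l\}}$,
where $u_i=x_i$ for $i<l$ and $u_i=x_{i+1}$ for $i>l$. We say that $x$ is {\em near} $z\in\Z^d$ if $x_l$ and $x_{l+1}$
are within $D$ of $z_l$ and each $u_i$ is within $D$ of $z_i$. Let $\Omega$ be the union of the $\Delta$-cubes of
$\Z^d$ containing a point $z$ such that some edge of $F_1\cup\dots\cup F_d$ is near $z$. Every $z\in\Omega$ satisfies
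$1-2D\le z_1<\dots<z_d\le n+2D$, and therefore $|\Omega|\le2N$.

\begin{lem}\label{crit}
Let $l\le l'$, and let $x\in F_l$ and $y\in F_{l'}$ be near the same point $z$. Denote their short pairs by
$(a,b),(a',b')$ and their rests by $u,v$. Suppose that
\begin{enumerate}
\item $u_i<v_i$ for $i<l$ and for $i>l'$, and $v_i<u_i$ for $l<i<l'$;
\item if $l=l'$ then $a<a'<b<b'$, and if $l<l'$ then $a<v_l<b$ and $a'<u_{l'}<b'$.
\end{enumerate}
Then $x$ and $y$ cross.
\end{lem}
\pf
The vertices of $x$ and $y$ fall into $d$ groups, the $i$-th group lying within $D$ of $z_i$. As $K\eta n>4D$, each
group precedes the next one. Conditions 1 and 2 say that inside each group the vertices come in the order prescribed
by $x_1<y_1<\dots<x_r<y_r$.
\epf

\begin{defn}
An {\em $l$-tile} is a triple $(a,b,Q)$, where $Q$ is a $\Delta$-cube in the coordinates $[d]\setminus\{l\}$, such
that some edge of $F_l$ has short pair $(a,b)$ and rest in $Q$. These are the edges {\em of} the tile, and the set
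$X\subset Q$ of their rests is its {\em fibre}.

Let $l\in S\subset[d]$, let $e$ be the indicator vector of $[d]\setminus S$, and let $\T$ be a set of $l$-tiles. For
$z\in\Z^d$ let $Q(z)$ be the $\Delta$-cube containing $(z_i)_{i\ne l}$. A {\em stack} at $z$ is a sequence of tiles
$(a_s,b_s,Q(z)+t_s\Delta e)\in\T$, $s=1,\dots,h$, such that
$$
a_1<\dots<a_h\le z_l,\quad z_l+M\le b_1<\dots<b_h,\quad 0\le t_1<\dots<t_h<\mu.
$$
The maximum length of a stack at $z$ is denoted $h_{\T,S}(z)$.
\end{defn}

\begin{lem}\label{stacks}
For every $\T$ and $S$ as above we have $\Delta^{d-1}|\T|\le4\sum_{z\in\Z^d}h_{\T,S}(z)$.
\end{lem}
\pf
Fix a cube $Q$, and write $h(Q,y)$ for the value of $h_{\T,S}$ at the points with $Q(z)=Q$ and $z_l=y$. For $i\in\Z$
let
$$
G_i=\{(a,b-M):\ 0\le a+i<\mu,\ (a,b,Q+(a+i)\Delta e)\in\T\}.
$$
An increasing sequence in $G_i$ that covers $y$ is a stack, so $c_{G_i}(y)\le h(Q,y)$. If $c_{G_i}(y)>0$, then
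$a\le y<a+\mu$ for some $a$ with $0\le a+i<\mu$. For given $y$ this allows at most $2\mu$ values of $i$. By
Lemma~\ref{planar},
$$
\sum_{t=0}^{\mu-1}|\{(a,b):\ (a,b,Q+t\Delta e)\in\T\}|=\sum_i|G_i|\le4\mu\sum_yh(Q,y).
$$
Now sum over $Q$. The left sides add up to $\mu|\T|$, and $\Delta^{d-1}\sum_{Q,y}h(Q,y)=\sum_zh_{\T,S}(z)$.
\epf

For $l\in S$ we call an $l$-tile $(a,b,Q)$ {\em $S$-full} if the projection of its fibre to the coordinates
$S\setminus\{l\}$ contains at least the fraction $1-\delta$ of the projection of $Q$. The next lemma is the heart of
the proof. It combines stacks that belong to different gaps.

\begin{lem}\label{heart}
Let $S\subset[d]$. For $l\in S$ let $\T_l$ be the set of $S$-full $l$-tiles and let $h_l=h_{\T_l,S}$. Then
$$
\sum_{l\in S}\sum_{z\in\Z^d}h_l(z)\le(8\eps|S|+6q)kN.
$$
\end{lem}
\pf
For $l\in S$ define $o(l)\in\Z^d$ by $o(l)_i=0$ for $i\in S$ and $o(l)_i=\mu\Delta\cdot((l-i)\bmod d)$ for
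$i\notin S$. The edges of the tiles in a stack at $z+o(l)$ are near $z$, so $h_l(z+o(l))=0$ for $z\notin\Omega$. Fix a
$\Delta$-cube $Z=I_1\times\dots\times I_d$ in $\Omega$. For $z\in Z$, the stacks in $\T_l$ at $z+o(l)$ depend only on
$z_l$, and we write $h_l(z+o(l))=\alpha_l(z_l)$.

We claim that the following situation is impossible. There are indices $l_1<\dots<l_p$ in $S$ with $p\le q$, positive
integers $j_1,\dots,j_p$ with sum $M$, and nonempty sets $Y_s\subset I_{l_s}$ such that $\alpha_{l_s}\ge j_s$ on $Y_s$;
moreover $p=1$ or $|Y_s|\ge\eps\Delta$ for all $s$.

Suppose it occurs. For each $s$ and each $y\in Y_s$ fix a stack of length $j_s$ witnessing $\alpha_{l_s}(y)\ge j_s$.
Choose $z\in Z$ at random with independent coordinates, taking $z_{l_s}$ uniformly from $Y_s$ and every other $z_i$
uniformly from $I_i$. List the $p$ stacks selected by $z_{l_1},\dots,z_{l_p}$ one after another and number their tiles
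by $c=1,\dots,M$. Tile $c$ is an $l(c)$-tile, where $l(c)$ does not depend on $z$. For $i\in S$ order the numbers $c$
with $l(c)\ne i$ as follows: first come those with $l(c)>i$, in increasing order, and then those with $l(c)<i$, in
increasing order. Let $w_i(c)$ be the position of $c$ in this order. Then $1\le w_i(c)\le M$, and $w_i(c)<M$ if $i$ is
one of the $l_s$.

Call tile $c$ {\em hit} if it has an edge whose rest $u$ satisfies $u_i=z_i+w_i(c)$ for all
$i\in S\setminus\{l(c)\}$. Condition on $z_{l(c)}$, which determines the tile. If all the other $z_i$ were uniform in
$I_i$, the tile would fail to be hit with probability at most $\delta+|S|M/\Delta\le2\delta$, since it is $S$-full. In
fact at most $q-1$ of them are restricted, each to a set of density at least $\eps$. So the probability is at most
$2\delta\eps^{1-q}\le\eps/4$. The expected number of tiles that are not hit is thus at most
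$\eps M/4<\lfloor\eps k\rfloor+1$. Hence for some $z$ at least $M-\lfloor\eps k\rfloor=m$ tiles are hit.

From each hit tile take an edge witnessing this. All these edges are near $z$. Consider two of them, coming from tiles
$c<c'$, and put $l=l(c)$ and $l'=l(c')$. Condition 1 of Lemma~\ref{crit} holds for $i\in S$ by the definition of
$w_i$. For $i\notin S$ it holds by the definition of a stack if $l=l'$, and by the definition of $o(l)$ and $o(l')$ if
$l<l'$. Condition 2 is a part of the definition of a stack if $l=l'$. If $l<l'$, it holds because
$a\le z_l<z_l+w_l(c')<z_l+M\le b$, and similarly in the coordinate $l'$. So $H$ has $m$ pairwise crossing edges. This
contradiction proves the claim.

With $p=1$ the claim shows that always $\alpha_l<M$. Since $qj\ge M$, it also shows that fewer than $q$ indices
$l\in S$ have $\alpha_l\ge j$ on at least $\eps\Delta$ points of $I_l$. For every other $l\in S$ the average of
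$\alpha_l$ is at most $j-1+\eps M\le4\eps k$. So the average of $\sum_{l\in S}h_l(z+o(l))$ over $Z$ is at most
$(4\eps|S|+3q)k$. We sum over the cubes $Z$ and use that $|\Omega|\le2N$.
\epf

\begin{lem}\label{faces}
We have $|F_1|+\dots+|F_d|\le(72\eps d+48qC)kN$.
\end{lem}
\pf
Call a tile {\em sparse} if its fibre has fewer than $\eps\Delta^{d-1}$ elements, and {\em dense} otherwise. Let $\T$
be the set of all $l$-tiles and let $S=\{l\}$. If we pick one edge from each tile of a stack, the picked edges
pairwise cross by Lemma~\ref{crit}. So $h_{\T,S}\le k$, and $h_{\T,S}$ vanishes outside $\Omega$.
Lemma~\ref{stacks} gives $\Delta^{d-1}|\T|\le8kN$. Therefore the sparse tiles, for all $l$ together, have at most
$8\eps dkN$ edges.

Colour the elements of $[d]$ independently and uniformly with $C$ colours, and let $S(l)$ be the colour class of $l$.
Consider a dense $l$-tile with fibre $X$, and condition on the colouring of $[d]\setminus\{l\}$. The set $X$ is
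contained in the product of its projections to the $C$ colour classes in $[d]\setminus\{l\}$. If $b$ of these
projections have density below $1-\delta$, then $\eps\le(1-\delta)^b\le e^{-\delta b}$, and so $b\le C/2$. The colour
of $l$ is still uniform, so the tile is $S(l)$-full with probability at least $1/2$.

Hence there is a colouring for which the $S(l)$-full $l$-tiles, for all $l$ together, contain at least half of the
edges of dense tiles. A tile has at most $\Delta^{d-1}$ edges. By Lemma~\ref{stacks}, and Lemma~\ref{heart} applied to
each colour class, the number of edges of dense tiles is at most
$$
2\cdot4\sum_{S}(8\eps|S|+6q)kN\le(64\eps d+48qC)kN.
$$
\epf

\noindent
{\bf Proof of Theorem~\ref{main}.} We use Theorem~\ref{allpat}, whose proof in Section 3 needs only
Lemma~\ref{planar}. It bounds the limit superior by $2$, so we may assume that $r$ is large. Let
$\eps=3\ln\ln r/\ln r$. Every edge of $H$ is of at least one of the following four kinds.

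1. Some gap is smaller than $M$. At most $N$ edges have a prescribed value of a prescribed gap, so there are at most
$d(M-1)N\le(1+\eps)dkN$ such edges.

2. All gaps are at least $\eta n$. By Lemma~\ref{bulk} there are at most $4kN$ such edges.

3. The edge lies in some $F_l$. These edges are counted in Lemma~\ref{faces}.

4. Two gaps are smaller than $K\eta n$. Let $\lambda=\lceil K\eta n\rceil$ and record the $\lambda$-intervals that
contain $x_1,\dots,x_r$. Two of them are equal or adjacent to the previous one, so there are $O((n/\lambda)^{r-2})$
possible records. The edges with a given record live on at most $r\lambda$ vertices, so there are $O(\lambda^{r-1})$ of
them by Theorem~\ref{allpat}. In total we get $O(\eta N)$ edges, where the implicit constant does not depend on $\eta$.

Letting first $n\to\infty$ and then $\eta\to0$, we obtain
$$
\limsup_{n\to\infty}\frac{\ex_r(n,m)}{kN}\le(1+73\eps)d+48qC+4.
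$$
For small $\eps$ we have $qC\le\eps^{-2/\eps}$, and $\eps^{-2/\eps}\le r^{2/3}$ by the choice of $\eps$. The right
side is therefore $(1+O(\eps))r$, with an absolute implicit constant.
\epf

\section{The bound for all patterns}

The bounds for nestings and for the alternating pattern can be obtained by cutting the set of all edges into parallel
lines. For a general pattern we cut it into planes, in which the problem becomes a problem about a diagonal strip.

\begin{lem}\label{strip}
Let $W=\{(u,v)\in\Z^2:\ 0\le v-u<w\}$ and let $G\subset W$ be finite. Suppose that $G$ contains no increasing sequence
$(u_1,v_1),\dots,(u_m,v_m)$ with $(u_m,v_1)\in W$ and $(u_1,v_m)\in W$. If $G$ meets $\rho$ lines on which $u$ is
constant and $\gamma$ lines on which $v$ is constant, then $|G|\le2k(\rho+\gamma)$.
\end{lem}
\pf
Split $G$ into parts according to the value of $(\lfloor u/w\rfloor,\lfloor v/w\rfloor)$, which is $(i,i)$ or
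$(i,i+1)$. In a part of the first type, an increasing sequence of length $m$ with $u_m\le v_1$ would be forbidden. In
a part of the second type, an increasing sequence of length $m$ with $v_m-w\le u_1-1$ would be forbidden. Apply
Lemma~\ref{planar} to the pairs $(u,v)$ in the first case and to the pairs $(v-w,u-1)$ in the second. In both cases no
point is covered by more than $k$ pairs of an increasing sequence. So each part has at most $k$ times as many points
as it has rows and columns. Each of the $\rho+\gamma$ lines meets at most two parts.
\epf

\noindent
{\bf Proof of Theorem~\ref{allpat}.} Let $H$ have no $\sigma$-clique of size $m$. Write $\sigma=\sigma'+\sigma''$,
where $\sigma'$ is supported on the odd coordinates and $\sigma''$ on the even ones. The planes
$\{y+u\sigma'+v\sigma'':\ u,v\in\Z\}$ partition $\Z^r$. Consider one that meets $H$, and let $G$ be the set of pairs
$(u,v)$ corresponding to edges of $H$. Let $W$ be the narrowest strip $c\le v-u\le c'$ containing $G$. After a shift
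of $v$ it has the form required in Lemma~\ref{strip}.

Suppose that $G$ contains a sequence forbidden in that lemma, and let $x^1,\dots,x^m$ be the corresponding edges. The
numbers $\sigma_lx_l^s$ increase with $s$. We check that $x_l^s<x_{l+1}^t$ for all $s,t$. If
$(\sigma_l,\sigma_{l+1})=(1,-1)$ then $x_l^s\le x_l^m<x_{l+1}^m\le x_{l+1}^t$. If $(\sigma_l,\sigma_{l+1})=(-1,1)$, the
same argument works with $x^1$. If $\sigma_l=\sigma_{l+1}$, then on our plane $x_{l+1}-x_l$ is an affine function of
$v-u$. It is positive on $G$, hence on $W$. All points $(u_s,v_t)$ lie in $W$, and the required inequality follows. So
the edges form a $\sigma$-clique, which is impossible.

We apply Lemma~\ref{strip} in every plane. It shows that $|H|\le2kL$, where $L$ is the number of lines with direction
$\sigma'$ or $\sigma''$ that meet $H$. Each such line has a last point $x$ that is an $r$-element subset of $[n]$. Put
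$x_0=0$ and $x_{r+1}=n+1$. Then $x_l+\sigma_l=x_{l+\sigma_l}$ for some $l$, which is odd for the direction $\sigma'$
and even for $\sigma''$. For each $l\in[r]$ this equation has $\binom{n-1}{r-1}$ solutions. Hence
$L\le r\binom{n-1}{r-1}$.
\epf

\section{Exact values and concluding remarks}

Let $n=rm+s$ with $s\ge0$, let $H$ have no $\sigma$-clique of size $m$, and let $B$ be the set of $r$-element subsets
of $[n]$ that are not in $H$. Equality in (\ref{low}) means that always $|B|\ge\binom{r+s}{r}$.

Let $\Phi$ be the set of the $\binom{r+s}{r}$ vectors $f=(f_0,\dots,f_r)$ of nonnegative integers with sum $s$. Each
$f\in\Phi$ determines $r$ disjoint {\em blocks} of $m$ consecutive vertices, with $f_0$ vertices before the first
block and $f_l$ unused vertices right after the $l$-th one. The edges of the $\sigma$-clique on these blocks lie on a
line $L_f$ with direction $\sigma$. Put $\sigma_0=\sigma_{r+1}=0$ and $\tau_i=\sigma_{i+1}-\sigma_i$ for
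$0\le i\le r$. Then $L_f=L_{f'}$ if and only if $f'-f$ is an integer multiple of $\tau$. The negative entries of
$\tau$ sum to $-\nu$, where $\nu=\nu(\sigma)$, and the positive entries sum to $\nu$. Counting those $f$ for which
$f+\tau\notin\Phi$, we see that the number of distinct lines $L_f$ is
\begin{equation}\label{lines}
\binom{r+s}{r}-\binom{r+s-\nu}{r},
\end{equation}
where the second term is zero for $s<\nu$. Every line $L_f$ meets $B$.

The {\em move} $l\in[r]$ adds $\sigma_l$ to $f_{l-1}$ and subtracts $\sigma_l$ from $f_l$. It shifts the $l$-th block
by $\sigma_l$, and it {\em draws on} the one coordinate of $f$ that it decreases. The {\em weight} of a vector $x$ is
$\sum_l\sigma_lx_l$.

\begin{lem}\label{walk}
Let $f^0,f^1,\dots,f^p$ arise from $f^0\in\Phi$ by successive moves, of which at most $f^0_i$ draw on the coordinate
$i$, for every $i$. Then there are $y^t\in B\cap L_{f^t}$, $t=0,\dots,p$, with strictly increasing weights.
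\end{lem}
\pf
We start at the first edge of the clique determined by $f^0$. If the current point is not in $B$, we keep it and add
$\sigma$ to it. If it is in $B$, we record it as the next $y^t$ and perform the next move $l$, by adding $\sigma_l$ to
its $l$-th coordinate. We stop when $y^p$ is recorded or $m$ points are kept. Every step increases the weight, and
after $t$ moves the current point lies on $L_{f^t}$.

Extend the $l$-th block of $f^0$ in the direction $\sigma_l$ by the number of moves $l$. By the assumption, the
extended blocks are disjoint and lie in $[n]$. The $l$-th coordinate of every point that we examine lies in the $l$-th
extended block. So $m$ kept points would form a $\sigma$-clique in $H$, and the process must stop by recording $y^p$.
\epf

\noindent
{\bf Proof of Theorem~\ref{exact}.} For $s<\nu$ the result follows from (\ref{lines}). For $s=\nu$ we need to show
that some line $L_f$ contains two elements of $B$. Let $f_i=\max(-\tau_i,0)$. We perform each of the $r$ moves once,
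taking the moves in a run of $1$'s from right to left and those in a run of $-1$'s from left to right. All
intermediate vectors lie in $\Phi$, and the last one is $f+\tau$, which has the same line as $f$. Suppose that every
line has just one element of $B$. By Lemma~\ref{walk} with $p=1$, the weight of this element increases with every
move. As we return to the initial line, this is absurd.

It remains to treat $\sigma=(1,\dots,1)$ and $s=2$. Now $\tau=(1,0,\dots,0,-1)$, and the $\binom{r+1}{2}$ lines
correspond to the two-element multisets $\{i,j\}$ of residues modulo $r$. By Lemma~\ref{walk},

\medskip\noindent
$(*)$\quad for all $i,j$, the lines $\{i,j\}$, $\{i-1,j\}$, and $\{i-1,j-1\}$ contain elements of $B$ whose weights
strictly increase in this order.

\medskip\noindent
Suppose that $|B|<\binom{r+2}{2}=\binom{r+1}{2}+r+1$. Let $t_{ij}$ be the least weight of an element of $B$ on the
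line $\{i,j\}$. For each further element of $B$ on this line, with weight $t$, write down the equation
$$
\kappa(t_{ij}+t)=\psi_i+\psi_j.
$$
We get at most $r$ homogeneous equations in the $r+1$ real unknowns $\kappa,\psi_1,\dots,\psi_r$. They have a nonzero
solution, and we may assume that $\kappa\in\{0,1\}$.

Let $\kappa=0$. The function $\omega(i,j)=\psi_i+\psi_j$ is not identically zero, and every line on which it is
nonzero has exactly one element of $B$. Among these lines choose $\{i,j\}$ with the largest $t_{ij}$. Since
$$
\omega(i,j)-\omega(i-1,j)-\omega(i,j-1)+\omega(i-1,j-1)=0,
$$
the function $\omega$ is nonzero on one of the lines $\{i-1,j\}$, $\{i,j-1\}$, and $\{i-1,j-1\}$. By $(*)$ the only
element of $B$ on that line has weight larger than $t_{ij}$, a contradiction.

Let $\kappa=1$. Denote by $a_{ij}\le b_{ij}$ the two numbers $t_{ij}$ and $\psi_i+\psi_j-t_{ij}$. Every element of $B$
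on the line $\{i,j\}$ has weight $a_{ij}$ or $b_{ij}$. Choose the ordered pair $(i,j)$ that maximizes $b_{ij}-\psi_i$.
Then $b_{i,j-1}\le b_{ij}$, and
$$
a_{i+1,j}=\psi_j-(b_{i+1,j}-\psi_{i+1})\ge\psi_j-(b_{ij}-\psi_i)=a_{ij}.
$$
By $(*)$ the lines $\{i+1,j\}$, $\{i,j\}$, and $\{i,j-1\}$ contain elements of $B$ with weights $t<t'<t''$. But then
$a_{ij}\le t<t'<t''\le b_{ij}$, so $t'$ is neither $a_{ij}$ nor $b_{ij}$. This is again a contradiction.
\epf

\noindent
{\bf Concluding remarks.} For crossings, (\ref{low}) is now known to be an equality whenever one of the three numbers
$r$, $m$, and $n-rm$ is at most $2$. The smallest case not covered by this statement is $r=m=3$ and $n=12$, and we do
not know whether equality holds in general.

The rate $\ln\ln r/\ln r$ in Theorem~\ref{main} comes from the factor $\eps^{1-q}$ in the proof of Lemma~\ref{heart},
and there is no reason to think that it is optimal. It would be good to know whether the coefficient of
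$(m-1)\binom{n}{r-1}$ is $r+O(1)$. Finally, our proof of Theorem~\ref{main} draws its strength from one long run in the
pattern. One may ask whether the factor $2$ in Theorem~\ref{allpat} can be replaced by $1+o(1)$ also for patterns made
of many runs of length three.

\end{document}
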